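\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\hfg}{\widehat{\fg}}
\newcommand{\hfb}{\widehat{\fb}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\ga}{\alpha}
\newcommand{\gd}{\delta}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\Lambda}
\newcommand{\go}{\omega}
\newcommand{\ba}{\bm{a}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\onto}{\twoheadrightarrow}

\begin{document}

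\title[A short proof for graded limits of type $G_2$]{A short proof of the Li--Naoi theorems on graded limits of minimal affinizations of type $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Naoi gave defining relations for the graded limit of a minimal affinization of type $G_2$, identified it with a generalized Demazure module, and decomposed it as a $\fg$-module by a polyhedral formula. We derive all three results from one computation with two derivations of a polynomial ring in five variables. This replaces both the determination of an annihilator and the inductive construction of a basis in the original proof. The structure of general Kirillov--Reshetikhin modules is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a complex simple Lie algebra and $U_q(\bL\fg)$ its quantum loop algebra. Among the simple $U_q(\bL\fg)$-modules with a given highest weight, Chari \cite{Cha95} singled out the smallest ones, the minimal affinizations. They include the Kirillov--Reshetikhin modules. Specializing $q$ to $1$ turns a minimal affinization into a module over the current algebra $\fg[t]$, called its graded limit.

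Graded limits of Kirillov--Reshetikhin modules were described in \cite{Cha01,CM06,CM07}. Moura \cite{Mou10} conjectured a description for general minimal affinizations, and Naoi treated classical types in \cite{Nao13,Nao14}. Type $G_2$ was settled by Li and Naoi \cite{LN16}. The purpose of this paper is to give a simpler proof of their two main theorems.

Let $\fg$ be of type $G_2$, and let $L(m)$ be the graded limit of a minimal affinization with highest weight $\gl$. The first theorem (Theorem \ref{Thm:isom}) says that
\[ M(\gl)\cong L(m)\cong T(\gl), \]
where $M(\gl)$ is defined by generators and relations and $T(\gl)$ is a generalized Demazure module. The second (Theorem \ref{Thm:mult}) indexes the simple $\fg$-summands of $L(m)$ by the set $S_\gl$ of lattice points of a polytope.

The only earlier proof known to us is that of \cite{LN16}, which has three substantial parts. First, the annihilator of a generator of $T(\gl)$ is computed, using the presentation of Demazure modules and results of \cite{LLM02,Nao13}, and the relations found are verified in $M(\gl)$. Second, $L(m)$ is mapped onto $T(\gl)$ by means of the structure theory of all Kirillov--Reshetikhin modules of type $G_2$ \cite{CM07,FL07}. Third, the multiplicity formula is proved by a spanning argument and an induction which starts from the main theorem of \cite{CM07}.

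We instead realize the $\fg$-multiplicity spaces of any quotient of $M(\gl)$ inside $\C[x_1,\ldots,x_5]$. The Chevalley generators $e_1,e_2$ become the derivations
\[ D_1=x_1\partial_3+x_5\partial_4,\qquad D_2=x_3\partial_2+3x_2^2\partial_5, \]
and both kill $w=x_3x_5-x_1x_4-x_2^3$. The monomials in $x_1,\ldots,x_5,w$ which do not involve both $x_3$ and $x_5$ form a basis adapted to $D_1$ and $D_2$ at once. The inequalities defining $S_\gl$ are read off from the orders of nilpotency of $D_1$ and $D_2$ on this basis, which bounds $M(\gl)$ from above. Tensor products of modules correspond to products of polynomials, so factoring the same monomials bounds $T(\gl)$ from below. The two bounds agree. It then remains to identify the graded limits of four modules, of dimensions $7$, $15$, $34$ and $133$. The three known results on $U_q(\bL\fg)$ that we use are stated in Theorem \ref{Thm:known}. No lemma of \cite{LN16} and no result of \cite{CM07} is used.

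Several of the ideas have earlier sources. Matching an upper bound from relations with a lower bound from tensor products of small modules is the strategy of \cite{Cha01,CM06,CM07}. The five root vectors behind our variables occur in \cite{CM07,LN16}, and the formula for $D_2$ is a generating function form of \cite[Lemma 4.4]{LN16}. Describing duals of current algebra modules by polynomials goes back to Feigin and Stoyanovsky \cite{FS94}; see \cite{AK07} for Kirillov--Reshetikhin modules. Describing multiplicity spaces by the vanishing of powers of Chevalley generators is classical \cite{PRV67,Zhe73}. The passage to $q=1$ follows \cite{Mou10,LN16}. Our contribution is the adapted basis and its use for both bounds.

Section \ref{Section:Background} fixes notation and recalls the known results, and Section \ref{Section:Main} contains the statements. In Section \ref{Section:Classical} we determine $M(\gl)$ and $T(\gl)$. In Section \ref{Section:Quantum} we compare them with $L(m)$.

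\section{Background}\label{Section:Background}

Our notation largely agrees with \cite{LN16}. From now on $\fg=\fn_-\oplus\fh\oplus\fn_+$ is of type $G_2$ and $I=\{1,2\}$. The simple roots satisfy $(\ga_1,\ga_1)=6$ and $(\ga_2,\ga_2)=2$, so the fundamental weights are $\go_1=2\ga_1+3\ga_2$ and $\go_2=\ga_1+2\ga_2$. For a weight $\mu$ put $\mu_i=\langle\ga_i^\vee,\mu\rangle$. Let $P_+$ be the set of dominant integral weights and $V(\mu)$ the simple $\fg$-module with highest weight $\mu\in P_+$.

We write $e_i,f_i$ for the Chevalley generators, and $f_{ij}$ for a root vector of weight $-(i\ga_1+j\ga_2)$. The latter are normalized by
\begin{equation}\label{eq:normal}
 [e_1,f_{23}]=f_{13},\quad [e_2,f_{13}]=f_{12},\quad [e_2,f_{12}]=f_{11},\quad [f_{11},f_{12}]=6f_{23}.
\end{equation}
Indeed, take the first three equations as definitions. The two sides of the fourth are then nonzero, and scale quadratically and linearly with $f_{23}$, so it can be arranged as well. We abbreviate $X\otimes t^p$ to $Xt^p$.

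Let $\hfg=\fg\otimes\C[t,t^{-1}]\oplus\C K\oplus\C d$ be the affine Lie algebra, with standard Borel subalgebra $\hfb$, Weyl group $\hW$, null root $\gd$ and basic weight $\gL_0$; see \cite{Kac90}. The coroot of a real root $\gamma=\ga+p\gd$ is $\gamma^\vee=\ga^\vee+6pK/(\ga,\ga)$. For a dominant integral weight $\gL$, let $\hV(\gL)$ be the simple $\hfg$-module with highest weight $\gL$, and let $v_\xi\in\hV(\gL)$ be an extremal vector of weight $\xi\in\hW\gL$. By $\mathfrak{sl}_2$-theory,
\begin{equation}\label{eq:extremal}
 \hfg_\gamma v_\xi=0\quad\Longleftrightarrow\quad\langle\gamma^\vee,\xi\rangle\ge0
 \qquad(\gamma\text{ a real root}).
\end{equation}

The quantum loop algebra $U_q(\bL\fg)$ is taken over $\C(q)$. Let $L_q(m)$ be its simple module attached to a dominant monomial $m$ in the variables $Y_{i,a}$, and $v_m$ a highest $\ell$-weight vector. Let $V_q(\mu)$ be the simple $U_q(\fg)$-module of type $1$ with highest weight $\mu$. For $\gl=k\go_1+l\go_2\in P_+$, the minimal affinizations of $V_q(\gl)$ are the modules $L_q(m)$ with $m$ equal to
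\begin{equation}\label{eq:monomials}
 \prod_{i=0}^{k-1}Y_{1,aq^{6i}}\prod_{i=0}^{l-1}Y_{2,aq^{6k+2i+1}}
 \qquad\text{or}\qquad
 \prod_{i=0}^{l-1}Y_{2,aq^{2i}}\prod_{i=0}^{k-1}Y_{1,aq^{2l+6i+5}},
\end{equation}
where $a\in\C(q)^\times$ \cite{Cha95}. We shall use the following facts.

\begin{Thm}\label{Thm:known}
{\normalfont(i) (\cite[Proposition 5.5]{Cha95})} A minimal affinization of $V_q(\gl)$ has no $U_q(\fg)$-highest weight vector of weight $\gl-\ga_1$, $\gl-\ga_2$ or $\gl-\ga_1-\ga_2$.

{\normalfont(ii) (\cite{Cha02,Kas02})} Let $n_1<\cdots<n_N$ be integers and $i_1,\ldots,i_N\in I$. In
\[ L_q(Y_{i_1,aq^{n_1}})\otimes\cdots\otimes L_q(Y_{i_N,aq^{n_N}}), \]
the tensor product of the highest $\ell$-weight vectors generates a simple submodule, isomorphic to $L_q\big(\prod_jY_{i_j,aq^{n_j}}\big)$.

{\normalfont(iii) (\cite[Theorem 3.3]{Her06})} The dimension $Q^{(i)}_n$ of a minimal affinization of $V_q(n\go_i)$ does not depend on $a$, and
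\[ \big(Q^{(2)}_1\big)^2=Q^{(2)}_2+Q^{(1)}_1,\qquad
   \big(Q^{(2)}_2\big)^2=Q^{(2)}_3Q^{(2)}_1+\big(Q^{(1)}_1\big)^2. \]
\end{Thm}

Part (ii) is the dual form of the cyclicity theorem for fundamental modules. For the opposite coproduct the order of the factors is reversed, which makes no difference below. Part (iii) consists of two equations of the $Q$-system.

\section{Main results}\label{Section:Main}

Fix $\gl=k\go_1+l\go_2\in P_+$ and write $l=3r+s$ with $s\in\{0,1,2\}$. We recall the three modules to be compared.

Twisting by an automorphism rescales the parameter in \eqref{eq:monomials}. We therefore fix $a\in\C^\times$, and consider the monomials $m$ in \eqref{eq:monomials} with parameter in $aq^{\Z}$. Let $\bA=\C[q,q^{-1}]$, let $U_\bA\subseteq U_q(\bL\fg)$ be Lusztig's integral form, which is a Hopf subalgebra over $\bA$, and put $L_\bA(m)=U_\bA v_m$. At $q=1$ this lattice becomes a module over $\fg\otimes\C[t,t^{-1}]$. The \emph{graded limit} $L(m)$ is obtained by restricting it to $\fg[t]$ and pulling back along $X\otimes f(t)\mapsto X\otimes f(t-a)$. The standard properties of this construction are as follows (see \cite{CP01,Mou10} and \cite[Subsections 3.4 and 4.1]{Nao13}). We have
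\begin{equation}\label{eq:multi}
 [L(m):V(\mu)]=[L_q(m):V_q(\mu)]\qquad(\mu\in P_+),
\end{equation}
and $L(m)$ is generated by the image $v$ of $v_m$, which satisfies
\begin{equation}\label{eq:Weyl}
 \fn_+[t]v=0,\qquad (ht^p)v=\gd_{p0}\langle h,\gl\rangle v\ \ (h\in\fh,\ p\ge0),\qquad f_i^{\gl_i+1}v=0\ \ (i\in I).
\end{equation}

The second module $M(\gl)$ is the $\fg[t]$-module with one generator $v$ and defining relations \eqref{eq:Weyl} and
\begin{equation}\label{eq:extra}
 (f_1t)v=(f_2t)v=(f_{11}t)v=0.
\end{equation}

The third is the generalized Demazure module
\[ T(\gl)=U(\hfb)\big(v_{k(-\go_1+\gL_0)}\otimes v_{r(-3\go_2+\gL_0)}\otimes v_{-s\go_2+\gL_0}\big), \]
where the last factor may be dropped if $s=0$. The displayed vector is killed by $\fn_-$, so $T(\gl)$ is also the $\fg[t]$-module generated by it. Applying the longest element $-1$ of the Weyl group of $\fg$, we get
\begin{equation}\label{eq:T}
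 T(\gl)=U(\fg[t])\big(v_{k(\go_1+\gL_0)}\otimes v_{r(3\go_2+\gL_0)}\otimes v_{s\go_2+\gL_0}\big).
\end{equation}

\begin{Thm}[{\cite[Theorem 3.2]{LN16}}]\label{Thm:isom}
The $\fg[t]$-modules $M(\gl)$, $L(m)$ and $T(\gl)$ are isomorphic.
\end{Thm}

For $\ba=(a_1,\ldots,a_5)\in\Z_{\ge0}^5$ put
\[ \wt(\ba)=(a_1-a_3-a_4+a_5)\go_1+(a_2+3a_3+3a_4)\go_2, \]
and let $S_\gl$ be the set of all $\ba\in\Z_{\ge0}^5$ such that
\[ a_1\le k,\quad a_1-a_3+a_5\le k,\quad 2a_2+3a_3+3a_4\le l,\quad 2a_2+3a_4+3a_5\le l. \]

\begin{Thm}[{\cite[Theorem 3.3]{LN16}}]\label{Thm:mult}
There is an isomorphism of $\fg$-modules
\[ L(m)\cong\bigoplus_{\ba\in S_\gl}V\big(\gl-\wt(\ba)\big). \]
\end{Thm}

By \eqref{eq:multi}, the same formula decomposes $L_q(m)$ over $U_q(\fg)$. Both theorems will be deduced from the next proposition, which does not involve quantum groups.

\begin{Prop}\label{Prop:classical}
There is a $\fg[t]$-isomorphism $M(\gl)\cong T(\gl)$ sending $v$ to the generator in \eqref{eq:T}. As $\fg$-modules, both are isomorphic to $\bigoplus_{\ba\in S_\gl}V(\gl-\wt(\ba))$.
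\end{Prop}

\section{Proof of Proposition \ref{Prop:classical}}\label{Section:Classical}

A \emph{quotient} of $M(\gl)$ will always mean a nonzero quotient $V$, together with the image of the generator, again denoted by $v$.

\subsection{Multiplicity spaces as spaces of polynomials}

Consider the elements
\[ u_1=f_{23}t,\quad u_2=f_{12}t,\quad u_3=f_{13}t,\quad u_4=f_{13}t^2,\quad u_5=f_{23}t^2 \]
of $\fg[t]$. They commute with each other.

\begin{Lem}\label{Lem:PBW}
A quotient $V$ of $M(\gl)$ is finite-dimensional, and satisfies $(f_{12}t^2)v=0$ and $V=U(\fn_-)\C[u_1,\ldots,u_5]v$.
\end{Lem}

\begin{proof}
Up to nonzero scalars, $f_{12}t^2$, $f_{13}t^3$ and $f_{23}t^3$ are the brackets $[f_{11}t,f_2t]$, $[f_{12}t^2,f_2t]$ and $[f_{12}t^2,f_{11}t]$. Hence they kill $v$. Bracketing these elements and those in \eqref{eq:extra} with $\fh t$, we see that every root vector of $t\fn_-[t]$ kills $v$, except possibly the multiples of $u_1,\ldots,u_5$. The PBW theorem gives the formula for $V$, and so the weight spaces of $V$ are finite-dimensional. Since $U(\fg)v$ is finite-dimensional and $\fg$ acts locally finitely on $U(\fg[t])$, the module $V$ is a sum of finite-dimensional $\fg$-modules. Only finitely many dominant weights are $\le\gl$, so $\dim V<\infty$.
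\end{proof}

Let $R=\C[x_1,\ldots,x_5]$ and $\partial_j=\partial/\partial x_j$. We grade $R$ by giving $x^{\ba}$ the weight $\wt(\ba)$, which is the negative of the weight of $u^{\ba}$. For a quotient $V$ of $M(\gl)$, set
\[ u=\sum_{j=1}^5x_ju_j,\qquad E_V=\exp(u)v\in R\otimes V, \]
so that $u_jE_V=\partial_jE_V$. Define a graded subspace of $R$ by
\[ R(V)=\{\xi(E_V)\mid \xi\in V^*,\ \xi(\fn_-V)=0\}. \]
By Lemma \ref{Lem:PBW}, the coefficients of $E_V$ span $V/\fn_-V$. Hence $\xi\mapsto\xi(E_V)$ is an isomorphism $(V/\fn_-V)^*\to R(V)$. It follows that $1\in R(V)$ and
\begin{equation}\label{eq:count}
 [V:V(\mu)]=\dim R(V)_{\gl-\mu}\qquad(\mu\in P_+).
\end{equation}

\begin{Lem}\label{Lem:D}
We have $e_iE_V=D_iE_V$ for $i\in I$, where
\[ D_1=x_1\partial_3+x_5\partial_4,\qquad D_2=x_3\partial_2+3x_2^2\partial_5. \]
\end{Lem}

\begin{proof}
Use $e_i\exp(u)=\exp(u)\big(e_i+[e_i,u]+\frac12[[e_i,u],u]+\cdots\big)$. By \eqref{eq:normal},
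\begin{align*}
 [e_1,u]&=x_1u_3+x_5u_4, & [[e_1,u],u]&=0,\\
 [e_2,u]&=x_3u_2+x_2f_{11}t+x_4f_{12}t^2, & [[e_2,u],u]&=6x_2^2u_5,
\end{align*}
and the higher brackets vanish. The elements $e_i$, $f_{11}t$ and $f_{12}t^2$ kill $v$, and the lemma follows.
\end{proof}

\subsection{The upper bound}

Put
\[ w=x_3x_5-x_1x_4-x_2^3. \]
It is homogeneous of weight $3\go_2$, and $D_1w=D_2w=0$. For $\ba\in\Z_{\ge0}^5$ write $c=\min\{a_3,a_5\}$, $b_3=a_3-c$, $b_5=a_5-c$, and define
\[ p_{\ba}=x_1^{a_1}x_2^{a_2}x_3^{b_3}x_4^{a_4}x_5^{b_5}w^c. \]
This polynomial has weight $\wt(\ba)$, and equals $x^{\ba}$ plus terms of lower degree in $x_5$. Hence the $p_{\ba}$ form a basis of $R$. Since $b_5=\max\{0,a_5-a_3\}$ and $b_3+b_5+c=\max\{a_3,a_5\}$, we have $\ba\in S_\gl$ if and only if
\begin{equation}\label{eq:S}
 a_1+b_5\le k\qquad\text{and}\qquad 2a_2+3(b_3+a_4+b_5+c)\le l.
\end{equation}
Let $B_\gl$ be the span of $\{p_{\ba}\mid\ba\in S_\gl\}$. For example,
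\begin{equation}\label{eq:small}
\begin{aligned}
 B_{\go_1}&=\langle1,x_1\rangle, &\qquad B_{\go_2}&=\langle1\rangle,\\
 B_{2\go_2}&=\langle1,x_2\rangle, & B_{3\go_2}&=\langle1,x_2,x_3,x_4,w\rangle.
\end{aligned}
\end{equation}

\begin{Prop}\label{Prop:upper}
Every quotient $V$ of $M(\gl)$ satisfies $R(V)\subseteq B_\gl$.
\end{Prop}

\begin{proof}
Let $0\neq\phi=\xi(E_V)\in R(V)_{\gl-\mu}$, where $\xi$ is a lowest weight vector of weight $-\mu$ in the finite-dimensional $\fg$-module $V^*$. Then $\xi\circ e_i^{\mu_i+1}=0$, so $D_i^{\mu_i+1}\phi=0$ by Lemma \ref{Lem:D}. In other words, $\exp(zD_i)\phi$ has degree at most $\mu_i$ in $z$.

The maps $\exp(zD_i)\colon R\to R[z]$ are ring homomorphisms. They fix $w$, and the only variables they move are
\begin{align*}
 \exp(zD_1)&\colon\quad x_3\mapsto x_3+zx_1,\quad x_4\mapsto x_4+zx_5,\\
 \exp(zD_2)&\colon\quad x_2\mapsto x_2+zx_3,\quad x_5\mapsto x_5+3zx_2^2+3z^2x_2x_3+z^3x_3^2.
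\end{align*}
So the terms of highest degree in $z$ of $\exp(zD_1)p_{\ba}$ and $\exp(zD_2)p_{\ba}$ are, respectively,
\[ z^{b_3+a_4}\,x_1^{a_1+b_3}x_2^{a_2}x_5^{a_4+b_5}w^c
   \qquad\text{and}\qquad
   z^{a_2+3b_5}\,x_1^{a_1}x_3^{a_2+b_3+2b_5}x_4^{a_4}w^c. \]
Each is a monomial in five algebraically independent elements, and each determines $\ba$. Indeed, $b_3-b_5$ is the difference of the exponents of $z$ and $x_5$ in the first, and of $x_3$ and $z$ in the second. As $b_3b_5=0$, this gives $b_3$ and $b_5$, and then all the other entries.

Hence, for each $i$, these highest terms are linearly independent and cannot cancel in $\exp(zD_i)\phi$. Every $p_{\ba}$ occurring in $\phi$ therefore satisfies
\[ b_3+a_4\le\mu_1=k-a_1+a_3+a_4-a_5,\qquad a_2+3b_5\le\mu_2=l-a_2-3a_3-3a_4. \]
These are the inequalities \eqref{eq:S}.
\end{proof}

\subsection{Proof of {\boldmath$M(\gl)\onto T(\gl)$}}

Let $V$ and $V'$ be quotients of $M(\gl)$ and $M(\nu)$ with generators $v$ and $v'$. Then
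\[ V\odot V'=U(\fg[t])(v\otimes v')\subseteq V\otimes V' \]
is a quotient of $M(\gl+\nu)$. The operation $\odot$ is associative and commutative.

Suppose first that $3k+l\le3$, that is, $\gl\in\{0,\go_1,\go_2,2\go_2,3\go_2\}$. Then $T(\gl)$ is generated by $v=v_{\gl+\gL_0}$. For $\ga=\ga_1,\ \ga_2,\ \ga_1+\ga_2$, the values of $\langle(\gd-\ga)^\vee,\gl+\gL_0\rangle$ are $1-k$, $3-l$, $3-3k-l$, all nonnegative. So \eqref{eq:extremal} gives \eqref{eq:extra}, and it also gives $\fn_+[t]v=0$. Then $(\ga_i^\vee t^p)v=[e_it^{p-1},f_it]v=0$ for $p\ge1$, and $f_i^{\gl_i+1}v=0$ by integrability. Thus $T(\gl)$ is a quotient of $M(\gl)$.

The embedding $\hV(n\gL)\hookrightarrow\hV(\gL)^{\otimes n}$ sends $v_{n\xi}$ to a multiple of $v_\xi^{\otimes n}$. So for arbitrary $\gl$, \eqref{eq:T} reads
\begin{equation}\label{eq:Tproduct}
 T(\gl)\cong T(\go_1)^{\odot k}\odot T(3\go_2)^{\odot r}\odot T(s\go_2).
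\end{equation}
Hence $T(\gl)$ is always a quotient of $M(\gl)$. We also see that
\begin{equation}\label{eq:Tadd}
 T(\gl+\nu)\cong T(\gl)\odot T(\nu)\qquad\text{if $3$ divides $\gl_2$ or $\nu_2$.}
\end{equation}

\subsection{The lower bound}

We have two ways of producing polynomials. For $g\in\C[u_1,\ldots,u_5]$, let $g(\partial)$ be the operator obtained by substituting $\partial_j$ for $u_j$.

\begin{Lem}\label{Lem:product}
Let $V$ and $V'$ be quotients of $M(\gl)$ and $M(\nu)$.

{\normalfont(i)} $R(V)R(V')\subseteq R(V\odot V')$.

{\normalfont(ii)} If $(\ad f_i)^{\nu_i+1}g=0$ for both $i\in I$, then $g(\partial)R(V)\subseteq R(V\odot V')$.
\end{Lem}

\begin{proof}
We have $E_{V\odot V'}=E_V\otimes_RE_{V'}$, and a tensor product of $\fn_-$-invariant functionals is $\fn_-$-invariant. This proves (i).

Let $\xi\in V^*$ be $\fn_-$-invariant. In $V^*$ we have $f_i^n(\xi\circ g)=\xi\circ(\ad f_i)^ng$, which vanishes for $n=\nu_i+1$. Recall that $V(\nu)\cong U(\fn_-)\big/\sum_iU(\fn_-)f_i^{\nu_i+1}$. So there is an $\fn_-$-homomorphism $V(\nu)\to V^*$ taking the highest weight vector $v_\nu$ to $\xi\circ g$. Equivalently, there is an $\fn_-$-invariant functional $\zeta$ on $V\otimes V(\nu)$ with $\zeta(y\otimes v_\nu)=\xi(gy)$ for all $y\in V$.

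With $t\fg[t]$ acting by zero, $V(\nu)$ is the unique simple quotient of $M(\nu)$. Hence there is a map $V'\onto V(\nu)$ sending $E_{V'}$ to $v_\nu$. The pull-back of $\zeta$ to $V\odot V'$ takes the value $\xi(gE_V)=g(\partial)\xi(E_V)$ on $E_{V\odot V'}$. This proves (ii).
\end{proof}

The only nonzero brackets between $f_1,f_2$ and the $u_j$ are
\[ [f_1,u_3]=\kappa u_1,\qquad [f_1,u_4]=\kappa u_5,\qquad [f_2,u_2]=\kappa'u_3, \]
with constants $\kappa,\kappa'$. So Lemma \ref{Lem:product} (ii) applies to
\begin{itemize}
 \item $g=u_1$, $u_5$ or $u_3u_5-u_1u_4$, with $\nu=0$ and $V'=\C$;
 \item $g=u_3$, with $\nu=\go_1$;
 \item $g=u_2$, with $\nu$ any positive multiple of $\go_2$.
\end{itemize}
Write $R_\gl=R(T(\gl))$. By \eqref{eq:Tadd} and Lemma \ref{Lem:product} (i),
\begin{equation}\label{eq:Radd}
 R_\gl R_\nu\subseteq R_{\gl+\nu}\qquad\text{if $3$ divides $\gl_2$ or $\nu_2$.}
\end{equation}

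\begin{Lem}\label{Lem:generators}
{\normalfont(i)} We have $x_1\in R_{\go_1}$, \ $x_3,x_4,w\in R_{3\go_2}$, \ and $x_5\in R_{\go_1+3\go_2}$.

{\normalfont(ii)} If $2n\le j$, then $x_2^n\in R_{j\go_2}$.
\end{Lem}

\begin{proof}
(i) Let $\nu=\go_1$ or $3\go_2$. Since $\nu$ is a sum of long roots, $\nu+\gL_0\in\hW\gL_0+\Z\gd$ \cite[\S6.5]{Kac90}. Thus $T(\nu)$ is a nonzero $\hfb$-submodule of some $\hV(\gL_0+p\gd)$. It therefore contains the highest weight vector, which is $\fg$-invariant. By \eqref{eq:count}, $R_\nu$ has a nonzero element of weight $\nu$. Proposition \ref{Prop:upper} and \eqref{eq:small} now force $x_1\in R_{\go_1}$ and $w\in R_{3\go_2}$. The other assertions follow from Lemma \ref{Lem:product} (ii), because
\[ \partial_5w=x_3,\qquad\partial_1w=-x_4,\qquad\partial_3w=x_5. \]

(ii) The case $n=0$ is clear. Let $n=1$. If $j=2$ or $3$, then $\langle(\gd-\go_2)^\vee,j\go_2+\gL_0\rangle=3-2j<0$, so $u_2v\neq0$ in $T(j\go_2)$ by \eqref{eq:extremal}. This vector is killed by $e_1$, and $e_2u_2v=(f_{11}t)v=0$. Hence $R_{j\go_2}$ has a nonzero element of weight $\go_2$, which must be a multiple of $x_2$. If $j\ge4$, then $x_2\in R_{3\go_2}R_{(j-3)\go_2}\subseteq R_{j\go_2}$.

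For $n=2$, use $\partial_2w=-3x_2^2$ and Lemma \ref{Lem:product} (ii) with $V=T(3\go_2)$ and $V'=T((j-3)\go_2)$.

Finally, $w$ and $w^2$ lie in $R_{6\go_2}$ by \eqref{eq:Radd}, and
\[ (\partial_3\partial_5-\partial_1\partial_4)w^2=6w+2x_2^3. \]
So $x_2^3\in R_{6\go_2}$ by Lemma \ref{Lem:product} (ii). For $n\ge3$, induction gives $x_2^n=x_2^3x_2^{n-3}\in R_{6\go_2}R_{(j-6)\go_2}\subseteq R_{j\go_2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:classical}]
Let $\ba\in S_\gl$. By \eqref{eq:S} we can write
\[ \gl=a_1\go_1+(b_3+a_4+c)\,3\go_2+b_5(\go_1+3\go_2)+j\go_2+k'\go_1 \]
with $j\ge2a_2$ and $k'\ge0$. Except for $j\go_2$, every summand has $\go_2$-coefficient divisible by $3$. So Lemma \ref{Lem:generators} and \eqref{eq:Radd} give
\[ p_{\ba}=x_1^{a_1}\cdot x_3^{b_3}x_4^{a_4}w^c\cdot x_5^{b_5}\cdot x_2^{a_2}\cdot1\in R_\gl. \]
Together with Proposition \ref{Prop:upper}, this shows that
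\[ B_\gl\subseteq R(T(\gl))\subseteq R(M(\gl))\subseteq B_\gl, \]
where the middle inclusion comes from $M(\gl)\onto T(\gl)$. By \eqref{eq:count}, both modules have the asserted decomposition. In particular they have the same finite dimension, and the surjection is an isomorphism.
\end{proof}

\begin{Rem}\normalfont
Give $x_j$ the $t$-degree of $u_j$. Then every $p_{\ba}$ is homogeneous, so the summand of $M(\gl)$ indexed by $\ba$ lies in degree $a_1+a_2+a_3+2a_4+2a_5$.
\end{Rem}

\section{Proof of Theorems \ref{Thm:isom} and \ref{Thm:mult}}\label{Section:Quantum}

By Proposition \ref{Prop:classical}, both theorems follow once we have surjections $M(\gl)\onto L(m)\onto T(\gl)$.

\subsection{Proof of {\boldmath$M(\gl)\onto L(m)$}}\label{Subsection:MtoL}

We must check \eqref{eq:extra} for the generator $v$ of $L(m)$. By \eqref{eq:Weyl}, the vector $(f_it)v$ is killed by $e_1$ and $e_2$. It has weight $\gl-\ga_i$, so it is zero by Theorem \ref{Thm:known} (i) and \eqref{eq:multi}. Consequently $(f_{11}t)v$ is killed by $e_1$ and $e_2$, and it is zero for the same reason.

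\subsection{Proof of {\boldmath$L(m)\onto T(\gl)$}}

\begin{Lem}\label{Lem:four}
If $\gl\in\{\go_1,\go_2,2\go_2,3\go_2\}$, then $L(m)\cong T(\gl)$.
\end{Lem}

\begin{proof}
The modules $V(\go_2)$, $V(\go_1)$, $V(2\go_2)$, $V(3\go_2)$ have dimensions $7$, $14$, $27$, $77$. By Proposition \ref{Prop:classical} and \eqref{eq:small},
\begin{align*}
 \dim M(\go_2)&=7, & \dim M(2\go_2)&=27+7=34,\\
 \dim M(\go_1)&=14+1=15, & \dim M(3\go_2)&=77+27+14+14+1=133.
\end{align*}
Subsection \ref{Subsection:MtoL} thus gives $Q^{(2)}_1=7$, $Q^{(1)}_1\le15$ and $Q^{(2)}_2\le34$. The first equation of Theorem \ref{Thm:known} (iii) forces equality in both bounds, since $7^2=34+15$. The second gives $Q^{(2)}_3=(34^2-15^2)/7=133$. So in all four cases $L(m)\cong M(\gl)\cong T(\gl)$.
\end{proof}

Now let $\gl\ne0$ be arbitrary; the case $\gl=0$ is trivial. In both monomials \eqref{eq:monomials}, the exponents of $q$ increase from left to right. Cut $m$ into consecutive blocks $m=m_1\cdots m_p$ as follows. Each $Y_1$ is a block by itself, and the string of $Y_2$'s is cut into $r$ blocks of length $3$ and, if $s\neq0$, one of length $s$. Every $m_j$ is again of the form \eqref{eq:monomials}, with parameter in $aq^\Z$ and with one of the weights in Lemma \ref{Lem:four}.

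Apply Theorem \ref{Thm:known} (ii) to $m$ and to each $m_j$. Inside the tensor product of all the fundamental modules, we obtain an inclusion
\[ L_q(m)\subseteq L_q(m_1)\otimes\cdots\otimes L_q(m_p),\qquad v_m=v_{m_1}\otimes\cdots\otimes v_{m_p}. \]
Since $U_\bA$ is a Hopf subalgebra, it restricts to a map $L_\bA(m)\to L_\bA(m_1)\otimes_\bA\cdots\otimes_\bA L_\bA(m_p)$. Setting $q=1$ gives a $\fg[t]$-homomorphism $L(m)\to L(m_1)\otimes\cdots\otimes L(m_p)$ which sends the generator to the tensor product of the generators. By Lemma \ref{Lem:four} and \eqref{eq:Tproduct}, its image is
\[ L(m_1)\odot\cdots\odot L(m_p)\cong T(\go_1)^{\odot k}\odot T(3\go_2)^{\odot r}\odot T(s\go_2)\cong T(\gl). \]
This completes the proof of Theorems \ref{Thm:isom} and \ref{Thm:mult}. \qed

\begin{thebibliography}{LLM02}

\bibitem[AK07]{AK07} E.~Ardonne and R.~Kedem, \emph{Fusion products of Kirillov--Reshetikhin modules and fermionic multiplicity formulas}, J. Algebra \textbf{308} (2007), 270--294.

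\bibitem[Cha95]{Cha95} V.~Chari, \emph{Minimal affinizations of representations of quantum groups: the rank $2$ case}, Publ. Res. Inst. Math. Sci. \textbf{31} (1995), 873--911.

\bibitem[Cha01]{Cha01} V.~Chari, \emph{On the fermionic formula and the Kirillov--Reshetikhin conjecture}, Int. Math. Res. Not. (2001), no.~12, 629--654.

\bibitem[Cha02]{Cha02} V.~Chari, \emph{Braid group actions and tensor products}, Int. Math. Res. Not. (2002), no.~7, 357--382.

\bibitem[CM06]{CM06} V.~Chari and A.~Moura, \emph{The restricted Kirillov--Reshetikhin modules for the current and twisted current algebras}, Comm. Math. Phys. \textbf{266} (2006), 431--454.

\bibitem[CM07]{CM07} V.~Chari and A.~Moura, \emph{Kirillov--Reshetikhin modules associated to $G_2$}, Contemp. Math. \textbf{442} (2007), 41--59.

\bibitem[CP01]{CP01} V.~Chari and A.~Pressley, \emph{Weyl modules for classical and quantum affine algebras}, Represent. Theory \textbf{5} (2001), 191--223.

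\bibitem[FS94]{FS94} B.~Feigin and A.~Stoyanovsky, \emph{Functional models for representations of current algebras and semi-infinite Schubert cells}, Funct. Anal. Appl. \textbf{28} (1994), 55--72.

\bibitem[FL07]{FL07} G.~Fourier and P.~Littelmann, \emph{Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions}, Adv. Math. \textbf{211} (2007), 566--593.

\bibitem[Her06]{Her06} D.~Hernandez, \emph{The Kirillov--Reshetikhin conjecture and solutions of $T$-systems}, J. Reine Angew. Math. \textbf{596} (2006), 63--87. Numbering as in arXiv:math/0501202.

\bibitem[Kac90]{Kac90} V.~G.~Kac, \emph{Infinite-dimensional Lie algebras}, third ed., Cambridge University Press, 1990.

\bibitem[Kas02]{Kas02} M.~Kashiwara, \emph{On level-zero representations of quantized affine algebras}, Duke Math. J. \textbf{112} (2002), 117--175.

\bibitem[LLM02]{LLM02} V.~Lakshmibai, P.~Littelmann and P.~Magyar, \emph{Standard monomial theory for Bott--Samelson varieties}, Compositio Math. \textbf{130} (2002), 293--318.

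\bibitem[LN16]{LN16} J.-R.~Li and K.~Naoi, \emph{Graded limits of minimal affinizations over the quantum loop algebra of type $G_2$}, Algebr. Represent. Theory \textbf{19} (2016), 957--973. Numbering as in arXiv:1503.02178.

\bibitem[Mou10]{Mou10} A.~Moura, \emph{Restricted limits of minimal affinizations}, Pacific J. Math. \textbf{244} (2010), 359--397.

\bibitem[Nao13]{Nao13} K.~Naoi, \emph{Demazure modules and graded limits of minimal affinizations}, Represent. Theory \textbf{17} (2013), 524--556.

\bibitem[Nao14]{Nao14} K.~Naoi, \emph{Graded limits of minimal affinizations in type $D$}, SIGMA \textbf{10} (2014), 047.

\bibitem[PRV67]{PRV67} K.~R.~Parthasarathy, R.~Ranga Rao and V.~S.~Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. (2) \textbf{85} (1967), 383--429.

\bibitem[Zhe73]{Zhe73} D.~P.~Zhelobenko, \emph{Compact Lie groups and their representations}, Transl. Math. Monogr. \textbf{40}, Amer. Math. Soc., 1973.

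\end{thebibliography}

\end{document}
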